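\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\FF{\mathbb{F}}

\begin{document}

\title{Orbits of transvection groups over $\FF_2$ via shortest sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the group generated by the symplectic transvections of a connected basis of an $\FF_2$-space. A theorem of A.~Seven identifies its non-trivial orbits with the level sets of one integer-valued function. We give a short proof from the definitions, with no classification of graphs, quadratic forms or groups. The same method yields the two-orbit theorem of Brown--Humphries and Janssen, and the orbits for linearly independent sets that are not bases.
\end{abstract}

\maketitle

\section{Introduction}

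Let $\Omega$ be an alternating bilinear form on a finite dimensional $\FF_2$-space $V$. Each $a\in V$ defines an isometry $\tau_a(x)=x+\Omega(x,a)a$, its \emph{transvection}. A linearly independent set $B\subset V$ gives a group $\Gamma_B=\langle\tau_b:b\in B\rangle$, and a graph $Gr(B)$ on $B$ in which $a$ and $b$ are joined when $\Omega(a,b)=1$. For such a pair $\tau_a\tau_b(a)=b$. So if $Gr(B)$ is connected, a single $\Gamma_B$-orbit $\Delta$ contains $B$. We call the elements of $\Delta$ \emph{roots}. Following Seven \cite{S}, put
\[
d(x)=\min\{s:\ x=x_1+\dots+x_s,\ x_i\in\Delta,\ \Omega(x_i,x_j)=0\text{ for all }i,j\}.
\]
The main theorem of \cite{S} says that, when $B$ is a basis, $d$ is a complete invariant of the orbits other than fixed points. The purpose of this paper is to prove it directly (Theorem~\ref{th:main}).

These orbits count the connected components of real double Bruhat cells \cite{SSVZ,Z}, and the groups $\Gamma_B$ are monodromy groups of vanishing lattices \cite{J}. More recently they have been used to study Lie algebras generated by Pauli strings \cite{GHZ}.

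The proof in \cite{S} rests on the classification of Brown and Humphries \cite{BHI,BHII} and Janssen \cite{J}. There the graph is first transformed into a tree, and the tree into one of four families of normal forms. The orbits are then found for each family, and \cite{S} compares the answers with $d$. Cuypers \cite{C1} gave shorter proofs of the reduction to trees and of Seven's criterion for the presence of $E_6$. Another route to the possible sets $\Delta$ is Hall's classification of cotriangular spaces; see \cite{H,C2}. The recent orbit classification of Gargiulo, Herringer and Zeier \cite{GHZ}, which allows dependent generators, builds on these works.

Our method is to drop the orthogonality condition from the definition of $d$. In a shortest expression of a vector as a sum of roots, the terms are automatically orthogonal, and no root pairs non-trivially with three of them. These two facts let us match two shortest expressions of equal length by one induction, which is the same for all graphs. The entire proof of the main theorem, including its $E_6$ clause, is Section~\ref{sec:basis}. It quotes no earlier result and never changes the basis.

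The later sections are not needed for the main theorem. They recover the rest of the orbit description in \cite{S} for alternating forms: the orbits outside the span of $B$, the $E_6$ criterion, and the explicit formula for $d$. We do not treat the non-alternating forms also considered there.

\section{Main Results}

Throughout, $B$ is linearly independent, $Gr(B)$ is connected, and $U$ is the span of $B$. We assume $|B|\ge2$, since Theorem~\ref{th:main} is vacuous otherwise. A vector is \emph{fixed} if $\Gamma_B$ fixes it, that is, if it is orthogonal to $U$. The fixed vectors of $U$ form its radical $U_0$. Let $Q_B$ be the quadratic form on $U$ with
\[
Q_B(x+y)=Q_B(x)+Q_B(y)+\Omega(x,y),\qquad Q_B(b)=1\quad(b\in B).
\]
Each $\tau_b$ with $b\in B$ preserves $Q_B$, so $Q_B=1$ on $\Delta$.

Subgraphs are always induced. A \emph{basic move} \cite{BHI} replaces one element $c\in B$ by $c+a$, where $a\in B$ and $\Omega(a,c)=1$. Sets related by a sequence of basic moves, and their graphs, are \emph{equivalent}. Results of \cite{S} are numbered as in its arXiv version dated December 5, 2003.

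\begin{figure}[ht]
\setlength{\unitlength}{1.6pt}
\begin{picture}(80,30)(0,-9)
\thicklines
\put(0,0){\line(1,0){80}}
\put(40,0){\line(0,1){18}}
\multiput(0,0)(20,0){5}{\circle*{2.5}}
\put(40,18){\circle*{2.5}}
\put(0,-6){\makebox(0,0){$a'$}}
\put(20,-6){\makebox(0,0){$a$}}
\put(40,-6){\makebox(0,0){$e$}}
\put(60,-6){\makebox(0,0){$b$}}
\put(80,-6){\makebox(0,0){$b'$}}
\put(45,18){\makebox(0,0){$c$}}
\end{picture}
\caption{Labels for the vertices of $E_6$}
\label{fig:E6}
\end{figure}

\subsection{Orbits for the transvections of a basis}
The main theorem is \cite[Theorem~3.6]{S}. It contains the two-orbit theorem of \cite{BHII,J}.

\begin{theorem}\label{th:main}
Let $B$ be a basis of $V$, and let $V_0$ be the radical of $V$. Then $d$ is defined on all of $V$, and the following hold.
\begin{itemize}
\item[(i)] Two vectors $x,y\in V-V_0$ belong to one $\Gamma_B$-orbit exactly when $d(x)=d(y)$.
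\item[(ii)] If some graph equivalent to $Gr(B)$ contains $E_6$, then $d=2-Q_B$ on $V-V_0$, the values of $Q_B$ being read as the integers $0$ and $1$.
\end{itemize}
\end{theorem}

\subsection{Orbits for the transvections of an independent set}
The group $\Gamma_B$ preserves each coset $v+U$, and Theorem~\ref{th:main} describes its action on $U$. Let $U_{000}$ be the set of fixed vectors that are sums of two roots. The next statement combines \cite[Theorem~6.2]{SSVZ} and \cite[Theorem~3.15(i)]{S}.

\begin{theorem}\label{th:coset}
Let $v\in V-U$, and assume one of the following:
\begin{itemize}
\item[(a)] some subgraph of $Gr(B)$ is equivalent to $E_6$;
\item[(b)] $\Omega(v,U_{000})\ne\{0\}$.
\end{itemize}
Then the non-fixed vectors of $v+U$ form exactly two orbits, one for each value of $Q_{B\cup\{v\}}$. In case {\rm(b)} no vector of $v+U$ is fixed.
\end{theorem}

\subsection{Orbits for graphs without $E_6$}
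The tree $D_{m,k}$ is a path on $m$ vertices with $k$ further leaves attached to its last vertex. We call $B$ a \emph{line graph} if there are two-element subsets $\partial b$ of some set $I$, not necessarily distinct, such that
\begin{equation}\label{eq:line}
\Omega(b,b')=|\partial b\cap\partial b'|\bmod 2\qquad(b,b'\in B).
\end{equation}
In the next theorem, the equivalence of (a) and (c) is from \cite[Theorem~3.7]{S}, and that of (a) and (b) is from \cite{C1}.

\begin{theorem}\label{th:recognition}
For $|B|\ge3$ the following are equivalent:
\begin{itemize}
\item[(a)] no subgraph of $Gr(B)$ is equivalent to $E_6$;
\item[(b)] $B$ is a line graph;
\item[(c)] $Gr(B)$ is equivalent to some $D_{m,k}$ with $m\ge2$, $k\ge1$.
\end{itemize}
\end{theorem}

The last two statements are \cite[Theorems~3.13 and~3.15(ii)]{S}.

\begin{theorem}\label{th:formula}
Let $B$ be a basis satisfying the conditions of Theorem~\ref{th:recognition}, and let $x\in V-V_0$. Let $F\subset B$ have its sum in $x+V_{000}$, and suppose that no non-empty subset of $F$ has its sum in $V_{000}$. If $Gr(F)$ has $c$ components, then
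\[
d(x)=c+\sum_A\bigl(\lceil |A|/2\rceil-1\bigr),
\]
summed over the maximal complete subgraphs $A$ of $Gr(F)$ with $|A|\ge3$.
\end{theorem}

\begin{theorem}\label{th:rest}
Let $v\in V-U$, and suppose that neither hypothesis of Theorem~\ref{th:coset} holds. Then there is $w\in v+U$ such that no subgraph of $Gr(B\cup\{w\})$ is equivalent to $E_6$, and two vectors of $v+U$ lie in one $\Gamma_B$-orbit exactly when they lie in one $\Gamma_{B\cup\{w\}}$-orbit.
\end{theorem}

\section{Orbits for the transvections of a basis}\label{sec:basis}

In this section we prove Theorem~\ref{th:main}. For later use we allow $U\ne V$, and prove the theorem for the vectors of $U$.

Write $x\sim y$ if $x$ and $y$ lie in one orbit. Call two vectors \emph{adjacent} if $\Omega(x,y)=1$. A \emph{neighbor} of a vector $x$ is a root adjacent to $x$. Thus $x$ has a neighbor exactly when it is not fixed. No root is fixed, because $|\Delta|\ge2$.

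Since $\tau_{\gamma(b)}=\gamma\tau_b\gamma^{-1}$ for $\gamma\in\Gamma_B$, we have $x\sim x+e$ for every neighbor $e$ of $x$. In particular, the sum of two adjacent roots is a root. By induction, so is the sum of roots forming an induced path. It also follows that basic moves turn a set of roots into a set of roots.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(i)] Any two non-fixed vectors $x,y\in V$ have a common neighbor.
\item[(ii)] If $f$ and $g$ are neighbors of a root $c$, then $f+g$ or $f+g+c$ is a root.
\item[(iii)] If $x\in V$ and $a,b\in\Delta$ are pairwise orthogonal and have a common neighbor $e$, then $x\sim x+a+b$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In $Gr(B)$ take a shortest path from a vertex adjacent to $x$ to a vertex adjacent to $y$. The path is induced, only its first vertex is adjacent to $x$, and only its last is adjacent to $y$. Its sum is the required root.

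(ii) Either $f$ or the root $f+c$ is adjacent to $g$.

(iii) We have $x\sim x+e\sim x+e+a\sim x+e+a+b\sim x+a+b$, because each step adds a neighbor.
\end{proof}

Every $x\in U$ is a sum of roots, since $B\subset\Delta$. Call such a sum \emph{shortest} if it has as few terms as possible, with no orthogonality required. Any subsum of a shortest sum is shortest.

\begin{lemma}\label{lem:short}
Let $x=x_1+\dots+x_s$ be a shortest sum.
\begin{itemize}
\item[(i)] The terms are pairwise orthogonal. Hence $d(x)=s$ and $Q_B(x)=s\bmod2$.
\item[(ii)] No root is adjacent to three of the terms.
\item[(iii)] If $x$ is not fixed and $s\ge2$, then some $x+x_i$ is not fixed.
\end{itemize}
\end{lemma}

\begin{proof}
Two adjacent terms would add up to a single root. So would three orthogonal terms with a common neighbor, by Lemma~\ref{lem:basic}(iii). This proves (i) and (ii). A neighbor of $x$ is adjacent to an odd number of terms, hence to exactly one. It remains a neighbor when any other term is deleted.
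\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(i)}
The function $d$ is constant on orbits, because $\Gamma_B$ preserves $\Delta$ and $\Omega$. Conversely, let $x,y\in U$ be non-fixed with $d(x)=d(y)=s$. We show $x\sim y$ by induction on $s$. If $s=1$, both vectors lie in $\Delta$.

Let $s\ge2$. By Lemma~\ref{lem:short}(iii) we can delete one term from a shortest sum for $x$, and one from a shortest sum for $y$, leaving non-fixed vectors. By induction these lie in one orbit. So, after moving $y$ within its orbit,
\[
x=z+a,\qquad y=z+b,\qquad z=z_1+\dots+z_{s-1},
\]
with $a,b,z_i\in\Delta$. The resulting sums for $x$ and $y$ have $s$ terms, so they are shortest. Hence the $z_i$ are orthogonal to each other and to $a$ and $b$.

If $\Omega(a,b)=1$, then $a+b$ is a neighbor of $x$, and $x\sim x+a+b=y$. Otherwise $x,a,b$ are pairwise orthogonal. Consider the linear map
\[
\pi(u)=\bigl(\Omega(u,z),\,\Omega(u,a),\,\Omega(u,b)\bigr),
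\]
which vanishes on every $z_i$. By Lemma~\ref{lem:basic}(iii), it suffices to find a root on which $\pi$ equals $(0,1,1)$.

Let $e$ be a common neighbor of $a$ and $b$, and let $f$ be a common neighbor of $x$ and $y$. If neither is the root we want, then
\[
\pi(e)=(1,1,1),\qquad\pi(f)=(1,0,0).
\]
In particular, $e$ is adjacent to some $z_i$, and $f$ to some $z_j$.

We may assume that $f$ is adjacent to $z_i$. Indeed, if it is not, then $i\ne j$, and we take a common neighbor $g$ of $z_i$ and $z_j$. By Lemma~\ref{lem:short}(ii), applied to both sums, $g$ is orthogonal to $a$, to $b$ and to all other $z_k$. Thus $\pi(g)=0$. By Lemma~\ref{lem:basic}(ii), $f+g$ or $f+g+z_j$ is a root. This root is adjacent to $z_i$ and has the same image under $\pi$ as $f$, so it can replace $f$.

Now Lemma~\ref{lem:basic}(ii) shows that $e+f$ or $e+f+z_i$ is a root, and $\pi$ equals $(0,1,1)$ on both. \qed

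\subsection{Proof of Theorem~\ref{th:main}(ii)}
The graph $E_6$ enters only through the following lemma.

\begin{lemma}\label{lem:E6}
Suppose that some six roots have the graph $E_6$. Let $x\in V$ and $r\in U$, where $d(r)=2$ and neither $x$ nor $x+r$ is fixed. Then $r=a+b$ for some roots $a,b$ such that $x,a,b$ have a common neighbor.
\end{lemma}

\begin{proof}
If $r$ is fixed, write $r=a+b$ with $a,b\in\Delta$. Any common neighbor of $x$ and $a$ is then adjacent to $b$.

Otherwise label the six roots as in Fig.~\ref{fig:E6}. The vector $a+b$ is adjacent to $a'$ and has $Q_B(a+b)=0$, so it is non-fixed and $d(a+b)=2$. By Theorem~\ref{th:main}(i), we can move the six roots by an element of $\Gamma_B$ so that $a+b=r$.

Suppose that $x$ is orthogonal to all common neighbors of $a$ and $b$. These include $e$ and $e+c$, so $\Omega(x,e)=\Omega(x,c)=0$. Let $f$ be any neighbor of $c$, and put
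\[
\alpha=\Omega(f,a),\qquad\beta=\Omega(f,b),\qquad g=e+\alpha(a+a')+\beta(b+b').
\]
The vector $g$ is the sum of an induced path, so it is a root. It is adjacent to $c$, and $\Omega(g,a)=1+\alpha$, $\Omega(g,b)=1+\beta$. By Lemma~\ref{lem:basic}(ii), $f+g$ or $f+g+c$ is a common neighbor of $a$ and $b$. Therefore
\[
\Omega(x,f)=\Omega(x,g)=\alpha\,\Omega(x,a+a')+\beta\,\Omega(x,b+b').
\]
Taking $f=e$ shows that $\Omega(x,a+a')$ and $\Omega(x,b+b')$ have the same value $\lambda$. The equation now says that $x+\lambda r$ is orthogonal to every neighbor $f$ of $c$. As $x+\lambda r$ is not fixed, this contradicts Lemma~\ref{lem:basic}(i).
\end{proof}

Under the hypothesis of Theorem~\ref{th:main}(ii), some six roots have the graph $E_6$. Suppose that $d(y)\ge3$ for some non-fixed $y\in U$. By Lemma~\ref{lem:short}(iii) we may take $d(y)=3$. Write $y=x+r$ with $x\in\Delta$ and $d(r)=2$. Lemma~\ref{lem:E6} gives a shortest sum $y=x+a+b$ whose three terms have a common neighbor, contrary to Lemma~\ref{lem:short}(ii). So $d$ takes only the values $1$ and $2$ on non-fixed vectors. Since $Q_B=d\bmod2$, we get $d=2-Q_B$. \qed

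\section{Orbits for the transvections of an independent set}

In this section we prove Theorem~\ref{th:coset}. We begin with a property of $U_{000}$; compare \cite[Theorem~3.8]{S}.

\begin{lemma}\label{lem:U000}
We have $U_{000}=\{r\in U_0:\Delta+r=\Delta\}$, so $U_{000}$ is a subspace. If $x\in V$ is non-fixed and orthogonal to $r\in U_{000}$, then $x\sim x+r$.
\end{lemma}

\begin{proof}
If $r=a+b$ is fixed and $a,b\in\Delta$, then $\gamma(a)+r=\gamma(b)$ for all $\gamma\in\Gamma_B$. Hence $\Delta+r=\Delta$. The reverse inclusion is immediate. For the last claim, take a neighbor $e$ of $x$. Then $e+r$ is a neighbor of $x+e$, so $x\sim x+e\sim x+r$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:coset}}
The form $Q=Q_{B\cup\{v\}}$ is $\Gamma_B$-invariant. We first check that it takes both values on non-fixed vectors of $v+U$.

In case (a), choose roots as in Fig.~\ref{fig:E6}. Adding $a'$ and $b'$ to $v$ as needed, we obtain a vector $x$ orthogonal to $a$ and adjacent to $b$. Then $x$ and $x+a$ are non-fixed, and $Q(x+a)=Q(x)+1$. In case (b), choose $r\in U_{000}$ adjacent to $v$. Every $x\in v+U$ is adjacent to $r$, so it is non-fixed. As $r$ is a sum of two orthogonal roots, $Q(r)=0$ and $Q(x+r)=Q(x)+1$.

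Now suppose that $Q$ has the same value on two distinct non-trivial orbits in $v+U$. Choose $x$ in one and $y$ in the other with $s=d(x+y)$ minimal, and take any shortest sum $x+y=u_1+\dots+u_s$. By minimality,
\begin{equation}\label{eq:min}
x\not\sim x+u\quad\text{for every non-empty subsum $u$.}
\end{equation}
In particular, $x$ is orthogonal to every $u_i$. Thus $Q(y)=Q(x)+s$ in $\FF_2$, so $s$ is even and $s\ge2$.

It suffices to find $i\ne j$ and roots $a,b$ with $a+b=u_i+u_j$ such that $x,a,b$ have a common neighbor. Indeed, replacing $u_i,u_j$ by $a,b$ gives another shortest sum, so $x,a,b$ are pairwise orthogonal. Then Lemma~\ref{lem:basic}(iii) contradicts \eqref{eq:min}.

In case (b), let $e$ be a common neighbor of $u_1$ and $u_2$. By Lemma~\ref{lem:U000}, $e+r$ is another, and one of the two is adjacent to $x$.

In case (a), Lemma~\ref{lem:E6} applies as soon as some $x+u_i+u_j$ with $i\ne j$ is non-fixed. If $s=2$, this vector is $y$. If $s>2$, the vectors $x+u_1+u_2$, $x+u_1+u_3$ and $x+u_2+u_3$ add up to $x$, so they are not all fixed. \qed

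\section{Orbits for graphs without $E_6$}

In this section we prove Theorems~\ref{th:recognition}--\ref{th:rest}, using the multigraph model found in \cite{C1,GHZ}.

If $B$ is a line graph, we discard unused points of $I$ and regard $B$ as the edge set of a connected multigraph on $I$. We add subsets of $I$ by symmetric difference and extend $\partial$ linearly to $U$. Then \eqref{eq:line} holds on all of $U$, and $\partial U$ consists of all even subsets. For $b\in B$, the set $\partial\tau_b(u)$ is the image of $\partial u$ under the transposition of the two ends of $b$. By connectedness, $\Gamma_B$ induces every permutation of $I$. In particular, $\partial\Delta$ is the set of all pairs.

\begin{lemma}\label{lem:line}
If $B$ is a line graph, then $\ker\partial\subset U_{000}$, and $d(u)=|\partial u|/2$ whenever $\partial u\ne\emptyset$.
\end{lemma}

\begin{proof}
The cycle space $\ker\partial$ is spanned by the sums of cycles, including those of length two. Such a sum is fixed, by \eqref{eq:line}. It is an edge plus a path, hence a sum of two roots. This proves the inclusion.

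Clearly $d(u)\ge|\partial u|/2$. For the converse, split $\partial u$ into pairs and lift each pair to a root. The sum of these roots differs from $u$ by an element of $\ker\partial$. By Lemma~\ref{lem:U000}, this element can be absorbed into one of the roots.
\end{proof}

\subsection{Proof of Theorem~\ref{th:recognition}}
If $X\subset B$ and $b\in B-X$, then basic moves can replace $b$ by any vector of its $\Gamma_X$-orbit, leaving the other elements unchanged. We call this \emph{sliding} $b$ along $X$.

\emph{(c)$\Rightarrow$(b)$\Rightarrow$(a).} The property of being a line graph passes to subgraphs. It survives basic moves, since two pairs with one common point add up to a pair. The tree $D_{m,k}$ is the line graph of a path whose last edge has multiplicity $k$. But $E_6$ is not a line graph. Two of the edges $a,b,c$ would contain the same end of $e$. Being orthogonal, they would be parallel, and so adjacent to the same vertices of $E_6$, which is false.

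\emph{(b)$\Rightarrow$(c).} Let $X$ be a path in the multigraph, initially a single edge. The group $\Gamma_X$ induces all permutations of the points of $X$. If $X$ misses a point of $I$, some edge has exactly one end on $X$, and we slide it so that it prolongs the path. The multigraph stays connected, since $\partial U$ does not change. Once $X$ covers $I$, slide all other edges to be parallel to its last edge. The result has type $D_{|I|-2,k}$ for some $k\ge1$ if $|I|\ge4$, and type $D_{2,|B|-2}$ if $|I|=3$.

\emph{(a)$\Rightarrow$(b).} We use induction on $|B|$. A \emph{claw} is the graph $K_{1,3}$, and a \emph{diamond} is $K_4$ with one edge removed.

Suppose that $Gr(B)$ contains neither. Then the vertices adjacent to a given vertex form at most two cliques, with no edges between them. So each vertex lies in one or two maximal cliques, and each edge in exactly one. Let $\partial b$ be the set of maximal cliques containing $b$, together with a new point if there is only one. Then \eqref{eq:line} holds. (This case is classical \cite{HH}.)

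Otherwise $B$ contains a set $X$ of the form $\{e,a,b,c\}$ or $\{e,a,b,c+e\}$, where $X'=\{e,a,b,c\}$ is a claw with center $e$. The second form is the diamond, and one basic move turns it into $X'$. The span $W$ of $X$ has the radical
\[
W_0=\{0,\ a+b,\ a+c,\ b+c\}.
\]

\smallskip\noindent\textbf{Case 1.} \emph{Some non-zero vector of $W_0$ is fixed by $\Gamma_B$.}
By the symmetry between $a$ and $b$, we may write it as $a+t$ with $t\in\{b,c\}$. Here $t$ is a vertex, or the sum of two adjacent vertices, of the connected set $X-\{a\}$. Every vertex adjacent to $a$ is adjacent to $t$, hence to a vertex of $X-\{a\}$. Thus $B-\{a\}$ is connected, and by induction it is a line graph. Setting $\partial a=\partial t$ makes $B$ a line graph.

\smallskip\noindent\textbf{Case 2.} \emph{No non-zero vector of $W_0$ is fixed by $\Gamma_B$.}
Then some $v,w\in B-X$ define distinct non-zero linear forms $\Omega(v,\cdot)$ and $\Omega(w,\cdot)$ on $W_0$. Replace $X$ by $X'$, and name the leaves so that these forms vanish on $b+c$ and on $a+c$ respectively. Both $v$ and $w$ are then adjacent to $a+b$. By Theorem~\ref{th:coset}(b) applied to $X'$, we can slide $v$ to any $a'\in v+W$ with $Q_B(a')=1$, and likewise $w$.

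Starting from $v$, make the following changes, each only if needed. Add $e$ to obtain a vector adjacent to $a$ but not to $b$ or $c$. Add $a$ to make it orthogonal to $e$. Add $a+b$ to make $Q_B$ equal to $1$. The resulting vector $a'$ is adjacent in $X'$ to $a$ alone. In the same way we obtain $b'\in w+W$, adjacent in $X'$ to $b$ alone, with $Q_B(b')=1$. Finally, if $\Omega(a',b')=1$, add $b+c$ to $a'$. This makes $a'$ orthogonal to $b'$ and preserves its other properties. We have reached Fig.~\ref{fig:E6}. So $X\cup\{v,w\}$ is equivalent to $E_6$, contrary to (a). \qed

\subsection{Proof of Theorem~\ref{th:formula}}
Let $\bar x$ be the sum of $F$. By Lemmas~\ref{lem:U000} and~\ref{lem:line}, we have $d(x)=d(\bar x)=|\partial\bar x|/2$, and $F$ contains no cycle of the multigraph. Thus $F$ is a forest with $c$ components, covering $|F|+c$ points. Let $n_i$ be the degrees of these points. The subgraphs $A$ are the stars of the points with $n_i\ge3$, while $\lceil n_i/2\rceil-1=0$ at the other points. Since $\partial\bar x$ is the set of points of odd degree,
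\[
c+\sum_i\bigl(\lceil n_i/2\rceil-1\bigr)
=c+\Bigl(|F|+\frac{|\partial\bar x|}{2}\Bigr)-(|F|+c)=d(x).
\]
This is the required formula. \qed

\subsection{Proof of Theorem~\ref{th:rest}}
The set $B$ is a line graph, by Theorem~\ref{th:recognition} or trivially if $|B|=2$. By Lemma~\ref{lem:line}, the form $\Omega(v,\cdot)$ vanishes on $\ker\partial$. So there is $S\subset I$ with $\Omega(v,u)=|S\cap\partial u|\bmod2$ for all $u\in U$. Adding $u$ to $v$ replaces $S$ by $S+\partial u$. Hence we can choose $w\in v+U$ whose set $S$ has at most one point.

If $S=\emptyset$, then $w$ is an isolated vertex and $\tau_w$ acts trivially on the span of $B\cup\{w\}$. Both assertions follow.

If $S=\{i\}$, put $\partial w=\{i,\infty\}$ with a new point $\infty$. Then $B\cup\{w\}$ is a connected line graph, so none of its subgraphs is equivalent to $E_6$. Let $x\ne y$ be vectors of $w+U$ in one $\Gamma_{B\cup\{w\}}$-orbit. We must show that $x\sim y$ under $\Gamma_B$. The vector $x$ is not fixed by $\Gamma_B$, since otherwise it would be orthogonal to $U$ and to itself, hence also to $w$. The sets $\partial x$ and $\partial y$ have the same size and both contain $\infty$. After moving $y$ by an element of $\Gamma_B$, we may therefore assume $\partial x=\partial y$. Then $x+y$ lies in $U\cap\ker\partial\subset U_{000}$ and is orthogonal to $x$. Lemma~\ref{lem:U000} gives $x\sim y$. \qed

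\begin{example}
The set $B=\{b_1,\dots,b_6\}$ of \cite[Example~5.6]{S}, which comes from the longest element of $S_5$, is a line graph on $I=\{1,\dots,6\}$. The pairs $\partial b_1,\dots,\partial b_6$ are
\[
\{1,3\},\quad\{2,5\},\quad\{1,2\},\quad\{5,6\},\quad\{1,4\},\quad\{2,6\}.
\]
Here $\ker\partial=\{0,b_2+b_4+b_6\}$. So $U$ consists of four fixed vectors, with $\partial u=\emptyset$ or $I$, and two orbits of size $30$, with $|\partial u|=2$ and $|\partial u|=4$.
\end{example}

\section{Acknowledgements}

The theorems above and the function $d$ are due to the authors cited with them; the contribution here is the proof by shortest sums. When $x$ is a root, Lemma~\ref{lem:basic}(iii) is the familiar formula for the highest root of $D_4$, read modulo $2$. The role of $D_4$ as the obstruction to being a line graph appears in \cite{C1}, following ideas of Hall. The case $s=2$ of Theorem~\ref{th:main}(i) is close to Fischer's rank three property of $3$-transposition groups \cite{F}. In the proof of Theorem~\ref{th:recognition}, the idea of testing the radical of a small subgraph against the other vertices comes from the case analysis in \cite{S}.

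\end{document}
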